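\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}

\begin{document}
\title{Extremality of products of Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each degree, the products of Schur functions with at most two rows generate a cone, called the cone of log-concavity. Which products span its extreme rays? White conjectured in 2009 that the answer is the nested products, and we prove this conjecture. We compare greedy terms and remove them one layer at a time, as McNamara and Ward did for $P$-partition generating functions, but in coordinates in which log-concave sequences form a cube. We also find the growth rate of the number of extreme rays, and give a sufficient condition for extremality that applies to any number of rows.
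\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many positivity statements in algebraic combinatorics can be phrased as membership in a cone of symmetric functions. The most familiar such cone is that of the Schur-positive functions, whose extreme rays are spanned by the Schur functions. Log-concavity leads to a smaller cone. A positive sequence $h_0,h_1,\ldots$ is log-concave when $h_ah_b-h_{a+1}h_{b-1}\ge0$ for all $a\ge b\ge1$, and by the Jacobi--Trudi identity these expressions are the Schur functions with two rows. The inequalities obtained from them by addition and multiplication therefore correspond to nonnegative combinations of products of Schur functions with at most two rows. These products are far from linearly independent, so one would like to know which of them are redundant.

White \cite{Whi09} asked for the extreme rays of the cone $\C^k_N$ generated by the degree $N$ products of Schur functions with at most $k$ rows. For $k=2$ he exhibited three kinds of pairs of factors that make a product redundant. He called a product \emph{nested} if it has no such pair, and conjectured that every nested product is extreme \cite[Conjecture~3]{Whi09}. He proved this when all the row lengths involved are distinct. Gaetz, Meyer, Tam, Wimberley, Yao and Zhu \cite{GMT14} gave another proof of that case, found further infinite families of extreme rays, and reduced the conjecture to two others. We know of no later progress.

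Our main result, Theorem~\ref{thm:white}, is that White's conjecture is true. The approach comes from the work of McNamara and Ward \cite{MW14} on equality of $(P,\omega)$-partition generating functions. They observed that equal generating functions have equal greedy terms, and that extracting the greedy layer produces a new equality between smaller posets. The same two steps can be applied to a positive linear relation in place of an equality. In the usual variables they do not suffice, as is suggested by the identity
\begin{equation}\label{equ:example}
s_{21}^2=s_{22}\,s_{11}+s_{31}\,s_{11}+s_{222}.
\end{equation}
The left side is nested, and yet it splits into Schur-positive pieces. We therefore pass to coordinates that detect the difference between two rows and three. In these coordinates the log-concave sequences form a cube, every generator of $\C^2_N$ factors explicitly, and we may choose the corner of the cube at which to be greedy.

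Section~\ref{sec:prelim} sets up notation and introduces the coordinates. Section~\ref{sec:initial} contains White's relations and the direct analogue of the McNamara--Ward argument. In Section~\ref{sec:nec} we derive necessary conditions on the terms of a positive relation. In Section~\ref{sec:suff} we combine them to prove the conjecture, and deduce that $\C^2_N$ has $p(N)^{\sqrt2+o(1)}$ extreme rays, where $p(N)$ is the number of partitions of $N$. Section~\ref{sec:more} treats general $k$, where we obtain a sufficient condition for extremality but not a classification. Some questions are collected in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

We work in the ring $\Lambda=\mathbb{R}[h_1,h_2,\ldots]$ of symmetric functions, with $h_0=1$ and $h_i=0$ for $i<0$; see \cite[Ch.~7]{ec2} for background. An \emph{interval} is a nonempty set of integers $[b,a]=\{b,b+1,\ldots,a\}$, and $[N]=[1,N]$.

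\subsection{The Schur cone}
A \emph{collection} is a finite multiset $A$ of nonempty partitions. It is a \emph{$k$-collection} if each member has at most $k$ rows. Put $s_A=\prod_{\lambda\in A}s_\lambda$. The \emph{size} of $A$ is the degree of $s_A$, and $\ell(A)$ is the total number of rows in all members of $A$. The cone $\C^k_N$ consists of the nonnegative linear combinations of the $s_A$, where $A$ ranges over the $k$-collections of size $N$. Each of its extreme rays is spanned by some $s_A$.

\begin{definition}
A \emph{$k$-decomposition} of $s_A$ is an identity
\begin{equation}\label{equ:dec}
s_A=\sum_{B\in\B}w_B\,s_B,
\end{equation}
where $\B$ is a set of $k$-collections of the same size as $A$ and every $w_B>0$. A $k$-collection $A$ is \emph{$k$-rigid} if $\B=\{A\}$ in every $k$-decomposition of $s_A$.
\end{definition}

If $A$ is $k$-rigid and has size $N$, then $s_A$ spans an extreme ray of $\C^k_N$, and no other $s_B$ with $B$ a $k$-collection spans that ray. Each $s_B$ is nonzero and has nonnegative monomial coefficients. So to prove that $\B=\{A\}$ in \eqref{equ:dec}, it is enough to show that $A\in\B$ and $w_A=1$.

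\subsection{Nested collections}
For a $2$-collection $A$, let $\I(A)$ be the multiset of intervals $[b,a]$, one for each two-row member $(a,b)$ of $A$. A multiset of intervals is \emph{laminar} if, whenever two of them meet, one contains the other. In this language White's definition reads as follows.

\begin{definition}\label{def:nested}
A $2$-collection $A$ is \emph{nested} if
\begin{enumerate}
\item $\I(A)$ is laminar;
\item $A$ has at most one member with a single row;
\item if $(c)\in A$, then every interval of $\I(A)$ that contains $c$ equals $\{c\}$.
\end{enumerate}
\end{definition}

For instance, $\{(6,1),(3,2),(3,2),(7,7),(7)\}$ is nested, whereas $\{(3,2),(2,1)\}$ and $\{(3,1),(2)\}$ are not.

\subsection{Coordinates on log-concave sequences}
A positive sequence is log-concave exactly when its second quotients $q_i=h_{i-1}h_{i+1}/h_i^2$ are at most~$1$. We use these standard quantities as coordinates. Define a homomorphism of $\mathbb{R}$-algebras $\Phi:\Lambda\to\mathbb{R}[q_1,q_2,\ldots]$ by
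\[
\Phi(h_a)=\prod_{i=1}^{a-1}q_i^{\,a-i}.
\]
Write $q_I=\prod_{i\in I}q_i$. For a collection $A$ and $i\ge0$, let $t_i(A)$ be the sum of $\max(x-i,0)$ over the lengths $x$ of all the rows of $A$. Thus $t_0(A)$ is the size of $A$, and
\begin{equation}\label{equ:tdiff}
t_{i-1}(A)-t_i(A)=\#\{\text{rows of $A$ of length at least $i$}\}\qquad(i\ge1).
\end{equation}

\begin{lemma}\label{lem:product}
For a $2$-collection $A$ of size $N$,
\[
\Phi(s_A)=\prod_{i=1}^N q_i^{\,t_i(A)}\prod_{I\in\I(A)}(1-q_I).
\]
In particular, $\Phi(s_A)$ is positive on the open cube $(0,1)^N$.
\end{lemma}

\begin{proof}
Since $\Phi(h_{a+1})/\Phi(h_a)=q_1\cdots q_a$, for $a\ge b\ge1$ we have
\[
\Phi(s_{(a,b)})=\Phi(h_ah_b-h_{a+1}h_{b-1})=\Phi(h_a)\,\Phi(h_b)\,(1-q_b\cdots q_a).
\]
Now multiply over the members of $A$.
\end{proof}

\section{The extremality question: initial observations}\label{sec:initial}

We start with the known half of the classification, including its short proof for completeness.

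\begin{proposition}[\cite{Whi09}]\label{pro:notnested}
If a $2$-collection $A$ of size $N$ is not nested, then $s_A$ does not span an extreme ray of $\C^2_N$.
\end{proposition}

\begin{proof}
Let $s_{(a,0)}=h_a$. Expanding with $s_{(a,b)}=h_ah_b-h_{a+1}h_{b-1}$ verifies that
\begin{align*}
s_{(a,b)}\,s_{(c,d)}&=s_{(a,d)}\,s_{(c,b)}+s_{(a,c+1)}\,s_{(b-1,d)}&&(a>c\ge b>d\ge0),\\
s_{(a,b)}\,h_a&=s_{(a,a)}\,h_b+s_{(a-1,b)}\,h_{a+1}&&(a>b\ge1),\\
h_a\,h_b&=s_{(a,b)}+h_{a+1}\,h_{b-1}&&(a\ge b\ge1).
\end{align*}
As $A$ is not nested, two of its factors form one of these left sides. Multiplying by the other factors gives $s_A=s_B+s_{B'}$, where $B$ and $B'$ have different multisets of row lengths. By Lemma~\ref{lem:product} and \eqref{equ:tdiff}, $\Phi(s_B)$ and $\Phi(s_{B'})$ have different lowest monomials. Hence $s_B$ and $s_{B'}$ are not proportional.
\end{proof}

Each $s_A$ is the $(P,\omega)$-partition generating function of a disjoint union of Young diagrams. The elements of jump~$0$, in the terminology of \cite{MW14}, are the cells in the first rows. Let $f(A)=\sum_{\lambda\in A}\lambda_1$ count these cells, and let $\widehat A$ be the collection that remains after deleting them and discarding empty partitions. The next result is \cite[Propositions~4.2 and~5.1]{MW14} adapted to positive relations.

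\begin{proposition}\label{pro:removal}
In any $k$-decomposition \eqref{equ:dec}, every $B\in\B$ satisfies $f(B)\le f(A)$ and $\ell(B)\le\ell(A)$. Moreover,
\[
s_{\widehat A}=\sum_{B\in\B,\ f(B)=f(A)}w_B\,s_{\widehat B}.
\]
\end{proposition}

\begin{proof}
In a semistandard tableau, all the $1$'s lie in the first row. Thus $s_B$ has degree $f(B)$ in $x_1$, with leading coefficient $s_{\widehat B}(x_2,x_3,\ldots)$. There is no cancellation on the right of \eqref{equ:dec}, so $f(B)\le f(A)$, and the coefficient of $x_1^{f(A)}$ gives the displayed identity. For the bound on $\ell(B)$, first apply the involution of $\Lambda$ that transposes every partition.
\end{proof}

\section{Further necessary conditions}\label{sec:nec}

Throughout this section, $A$ is a $2$-collection of size $N$ and \eqref{equ:dec} is a $2$-decomposition. By Lemma~\ref{lem:product},
\begin{equation}\label{equ:bound}
0<w_B\,\Phi(s_B)\le\Phi(s_A)\quad\text{on }(0,1)^N\text{, for each }B\in\B.
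\end{equation}
So each term vanishes on the boundary at least as fast as $\Phi(s_A)$ does. This principle is familiar from the study of extreme nonnegative polynomials, as in \cite{Rez78}.

\subsection{Orders of vanishing}
For an interval $J$, let $n_J(A)$ be the number of members of $\I(A)$ contained in $J$.

\begin{proposition}\label{pro:orders}
Every $B\in\B$ satisfies
\begin{enumerate}
\item $t_i(B)\ge t_i(A)$ for $0\le i\le N$;
\item $n_J(B)\ge n_J(A)$ for every interval $J\subseteq[N]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $i=0$ is an equality. For $i\ge1$, set $q_i=\varepsilon$ and all other variables equal to $1/2$. Then $\Phi(s_B)/\varepsilon^{t_i(B)}$ has a finite positive limit as $\varepsilon\to0^+$, and the same is true with $A$ in place of $B$. Now (1) follows from \eqref{equ:bound}.

For (2), set $q_j=1-\varepsilon$ for $j\in J$ and all other variables equal to $1/2$. A factor $1-q_I$ vanishes to order exactly one in $\varepsilon$ if $I\subseteq J$, and has a positive limit otherwise. Hence $\Phi(s_B)/\varepsilon^{n_J(B)}$ has a finite positive limit, and we apply \eqref{equ:bound} again.
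\end{proof}

For laminar families, the inequalities in (2) give a matching.

\begin{lemma}\label{lem:matching}
Let $\I$ and $\I'$ be finite multisets of intervals, with $\I$ laminar. Suppose each $I\in\I$ contains at least as many members of $\I'$ as it does members of $\I$. Then there is an injection $\I\to\I'$ that sends every interval to one of its subintervals.
\end{lemma}

\begin{proof}
Assign images to the members of $\I$ in weakly increasing order of cardinality. Suppose we have reached $I$, and that $I$ contains $r$ members of $\I$, counting itself. Every earlier interval is contained in $I$ or is disjoint from $I$. At most $r-1$ are of the first kind, and the images of those of the second kind are not contained in $I$. So some member of $\I'$ contained in $I$ is still unused.
\end{proof}

\subsection{The greedy sequence}
The conditions so far restrict which terms can occur. We also need to know that certain terms carry total weight $1$, and for this we remove one layer at a time.

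Let $X$ be a finite set of indices. A \emph{cube product} on $X$ is a polynomial
\[
P=\prod_{i\in X}q_i^{\,t_i}\prod_{I\in\I}(1-q_I),
\]
where the $t_i$ are nonnegative integers and $\I$ is a finite multiset of nonempty subsets of $X$. Given $j\in X$, we can \emph{peel} $q_j$ in two ways.
\begin{itemize}
\item To peel at $0$, divide by $q_j^d$, where $d=t_j$, and then set $q_j=0$. This deletes the members of $\I$ that contain $j$.
\item To peel at $1$, divide by $(1-q_j)^d$, where $d$ is the multiplicity of $\{j\}$ in $\I$, and then set $q_j=1$. This deletes the copies of $\{j\}$ and removes $j$ from the other members of $\I$.
\end{itemize}
In both cases we call $d$ the \emph{order}, and the result is a cube product on $X\setminus\{j\}$.

\begin{lemma}\label{lem:peel}
Suppose $P=\sum_r w_rP_r$ is a relation among cube products on $X$ with all $w_r>0$. Peel $q_j$ at the same point $v\in\{0,1\}$ in each of them, with orders $d,d_r$ and results $P',P'_r$. Then $d_r\ge d$ for all $r$, and
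\[
P'=\sum_{r:\ d_r=d}w_rP'_r.
\]
\end{lemma}

\begin{proof}
Set the other variables equal to $1/2$ and let $q_j\to v$ within $(0,1)$. Both $P/|q_j-v|^d$ and $P_r/|q_j-v|^{d_r}$ have finite positive limits. Since $0<w_rP_r\le P$, we get $d_r\ge d$. Now divide the polynomial identity by $q_j^d$ or $(1-q_j)^d$, as appropriate, and set $q_j=v$.
\end{proof}

\begin{definition}
For $0\le c\le N$, the \emph{greedy sequence} of a $2$-collection $B$ of size $N$ is
\[
g_c(B)=(t_c(B);\,r_1,\ldots,r_N),
\]
where $r_j$ is the number of intervals in $\I(B)$ that do not contain $c$ and have largest element $j$.
\end{definition}

\begin{proposition}\label{pro:greedy}
For each $c$ with $0\le c\le N$,
\[
\sum_{B\in\B,\ g_c(B)=g_c(A)}w_B=1.
\]
\end{proposition}

\begin{proof}
Apply $\Phi$ to \eqref{equ:dec} to get a relation among cube products on $[N]$. If $c\ge1$, first peel $q_c$ at $0$. For the term indexed by $B$, this has order $t_c(B)$ and deletes the intervals containing $c$. If $c=0$, skip this step, noting that $t_0(B)=N$ for every $B$.

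Next peel the remaining variables at $1$, in increasing order of index. When we reach $q_j$, each interval $I$ with $c\notin I$ and $\max I\ge j$ has become $I\cap[j,N]$, and all other intervals have been deleted. The order at this step is therefore $r_j$. By Lemma~\ref{lem:peel}, the terms that survive every step are those with $g_c(B)=g_c(A)$. The only cube product on the empty set is $1$, so the final relation is the one stated.
\end{proof}

\begin{example}
Let $A=\{(2,1),(2,1)\}$, and consider the first two terms on the right of \eqref{equ:example}. The collection $\{(3,1),(1,1)\}$ cannot occur in a $2$-decomposition of $s_A$, because only one of its intervals lies in $[1,2]$. The collection $\{(2,2),(1,1)\}$ passes both tests of Proposition~\ref{pro:orders}. However, it has $r_1=1$ in $g_0$ whereas $A$ has $r_1=0$, so it does not contribute to the sum in Proposition~\ref{pro:greedy} for $c=0$.
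\end{example}

\section{Sufficient conditions}\label{sec:suff}

\subsection{White's conjecture}
The single row of a nested collection, if there is one, tells us which greedy sequence to use.

\begin{theorem}\label{thm:white}
Every nested collection is $2$-rigid. Consequently, $A\mapsto\mathbb{R}_{\ge0}\,s_A$ is a bijection from the nested collections of size $N$ to the extreme rays of $\C^2_N$.
\end{theorem}

\begin{proof}
The second statement follows from the first and Proposition~\ref{pro:notnested}. Let $A$ be nested of size $N$, with two-row members $(a_1,b_1),\ldots,(a_m,b_m)$. Let $c$ be the length of its one-row member, with $c=0$ if there is none. Take a $2$-decomposition \eqref{equ:dec}. We claim that
\begin{equation}\label{equ:claim}
B\in\B\ \text{ and }\ g_c(B)=g_c(A)\quad\Longrightarrow\quad B=A.
\end{equation}
Given this, Proposition~\ref{pro:greedy} shows that $A\in\B$ and $w_A=1$, and so $\B=\{A\}$.

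Let $B$ satisfy the hypotheses of \eqref{equ:claim}. By Proposition~\ref{pro:removal} we have $\ell(B)\le2m+1$. By Proposition~\ref{pro:orders}(2) with $J=[N]$, at least $m$ members of $B$ have two rows. Hence $B$ has exactly $m$ two-row members and at most one other member. Let $c'$ be the length of the latter, with $c'=0$ if there is none. Since $\I(A)$ is laminar, Proposition~\ref{pro:orders}(2) and Lemma~\ref{lem:matching} let us list the two-row members of $B$ as $(a'_i,b'_i)$ so that
\begin{equation}\label{equ:shrink}
b_i\le b'_i\le a'_i\le a_i\qquad(1\le i\le m).
\end{equation}

We first show that $a'_i=a_i$ for all $i$. If $c\in[b_i,a_i]$, then this interval is $\{c\}$ by Definition~\ref{def:nested}(3), and hence so is $[b'_i,a'_i]$. If $c\notin[b_i,a_i]$, then $c\notin[b'_i,a'_i]$. Equality of the greedy sequences therefore gives $\sum a'_i=\sum a_i$, where both sums are over the indices of the second kind. With \eqref{equ:shrink}, this forces $a'_i=a_i$ for those indices as well.

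Next we show that $c'\ge c$, where we may assume $c\ge1$. We have $t_c(B)=t_c(A)$ from the greedy sequences, and $t_{c-1}(B)\ge t_{c-1}(A)$ from Proposition~\ref{pro:orders}(1). By \eqref{equ:tdiff}, the number of rows of length at least $c$ in $B$ is at least the corresponding number in $A$. For each $i$, Definition~\ref{def:nested}(3) gives $a_i<c$ or $b_i\ge c$. So by \eqref{equ:shrink}, the members $(a_i,b_i)$ and $(a'_i,b'_i)$ have equally many rows of length at least $c$. As $A$ has the additional row $(c)$, we must have $c'\ge c$.

Finally, $A$ and $B$ have the same size, so
\[
c'+\sum_{i=1}^m b'_i=c+\sum_{i=1}^m b_i.
\]
Each summand on the left is at least the corresponding summand on the right. Thus they are all equal, and $B=A$.
\end{proof}

\subsection{Counting the extreme rays}
Let $\xi_N$ be the number of extreme rays of $\C^2_N$. Listing nested collections gives $\xi_1,\ldots,\xi_6=1,2,3,5,7,13$.

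\begin{corollary}\label{cor:count}
As $N\to\infty$ we have $\log\xi_N\sim2\pi\sqrt{N/3}$, that is, $\xi_N=p(N)^{\sqrt2+o(1)}$.
\end{corollary}

\begin{proof}
Sort the right and left endpoints of a laminar multiset of $m$ intervals separately, as $a_1\ge\cdots\ge a_m$ and $b_1\ge\cdots\ge b_m\ge1$. Then $a_i\ge b_i$ for all $i$. Conversely, each such pair of sequences comes from exactly one laminar multiset. Indeed, let $a$ be the least right endpoint that is at least $b_1$. Laminarity forces the interval $[b_1,a]$ to be present. Removing its endpoints preserves the inequalities, and any interval formed from the remaining endpoints contains $[b_1,a]$ or is disjoint from it. We may therefore proceed by induction.

It follows that a nested collection of size $N$ is determined by two partitions of total size at most $N$. The bound $p(n)\le e^{\pi\sqrt{2n/3}}$ gives $\xi_N\le(N+1)^2e^{2\pi\sqrt{N/3}}$.

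For the lower bound, the pairs of sequences above are the plane partitions of $2\times m$ rectangular shape with positive entries. By MacMahon's formula \cite[\S7.20--7.21]{ec2}, their generating function by size is
\[
z^{2m}\prod_{i=1}^m\frac1{(1-z^i)(1-z^{i+1})}.
\]
The coefficient of $z^N$ counts pairs of partitions of total size $N-2m$, the first with parts in $[1,m]$ and the second with parts in $[2,m+1]$. Take $m=\lfloor N^{2/3}\rfloor$ and $n=\lfloor N/2\rfloor-m$. Given two partitions of $n$ with parts at most $m$, move the $1$'s of the second to the first, and add one more $1$ to the first if $N$ is odd. This produces a pair of the required kind, and the map is at most $(n+1)$-to-one. At most $n\,p(n-m)$ partitions of $n$ have a part larger than $m$, and this is $o(p(n))$ by the Hardy--Ramanujan formula \cite[Ch.~5]{And76}. Hence $\xi_N\ge(1-o(1))\,p(n)^2/(n+1)$. Since $\log p(n)\sim\pi\sqrt{2n/3}$ and $n\sim N/2$, the result follows.
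\end{proof}

\section{Partitions with more rows}\label{sec:more}

For $k\ge3$ we have no analogue of the factorization in Lemma~\ref{lem:product}. Nevertheless, Proposition~\ref{pro:orders}(2) survives, and it can be combined with the removal of first rows.

We need specializations at which prescribed $k$-row Schur functions are small. We obtain them by prescribing rectangular minors, in the spirit of Rietsch's parametrization of totally positive Toeplitz matrices \cite{Rie03}, and then following the induction in Fekete's criterion for total positivity \cite{FP12}. For functions of $\varepsilon\in(0,1]$, write $F\asymp G$ if $F/G$ stays between two positive constants.

\begin{lemma}\label{lem:special}
Let $k\ge2$ and let $J\subseteq[N]$ be an interval. There are algebra homomorphisms $\psi_\varepsilon:\Lambda\to\mathbb{R}$, for $\varepsilon\in(0,1]$, such that every $\lambda$ of size at most $N$ with at most $k$ rows satisfies
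\[
\psi_\varepsilon(s_\lambda)\asymp
\begin{cases}
\varepsilon&\text{if $\lambda$ has exactly $k$ rows and }[\lambda_k,\lambda_1]\subseteq J,\\
1&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $M=N+k$, and consider real arrays $T_{j,a}$ with $0\le j\le k$ and $0\le a\le M$. Fix the boundary entries by setting $T_{k,a}=\varepsilon$ for $a\in J$ and all others equal to $1$. We seek interior entries such that
\begin{equation}\label{equ:system}
T_{j,a}^2=T_{j,a-1}T_{j,a+1}+T_{j-1,a}T_{j+1,a}\qquad(0<j<k,\ 0<a<M).
\end{equation}
Put $U_{j,a}=2^{a(M-a)+j(k-j)}$. If the interior entries satisfy $1\le T_{j,a}\le U_{j,a}$, then the right side of \eqref{equ:system} lies between $1$ and $U_{j,a}^2/4+U_{j,a}^2/4$. So replacing each interior entry by the square root of that right side is a continuous map from this box to itself. By Brouwer's theorem, \eqref{equ:system} has a solution in the box. In particular, $T_{j,a}\asymp1$ for $j<k$.

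Define $\psi_\varepsilon(h_a)=T_{1,a}$ for $a\le M$, and $\psi_\varepsilon(h_a)=1$ for $a>M$. The Desnanot--Jacobi identity, applied to the Jacobi--Trudi determinant, gives
\[
s_{(a^j)}^2=s_{((a-1)^j)}\,s_{((a+1)^j)}+s_{(a^{j-1})}\,s_{(a^{j+1})}\qquad(a,j\ge1).
\]
Comparing with \eqref{equ:system} and using induction on $j$, we get
\begin{equation}\label{equ:rect}
\psi_\varepsilon(s_{(a^j)})=T_{j,a}\qquad(1\le j\le k,\ 0\le a\le M+1-j).
\end{equation}

For $S=\{c_1<\cdots<c_j\}\subseteq[0,M]$, let $\Delta_S=\psi_\varepsilon\bigl(\det(h_{c_r-u+1})_{r,u=1}^{j}\bigr)$. By Jacobi--Trudi, this is $\psi_\varepsilon(s_\lambda)$ for the partition with $\lambda_{j+1-r}=c_r-r+1$. It thus suffices to prove that, for $1\le j\le k$,
\begin{equation}\label{equ:fekete}
\Delta_S\asymp\max\{T_{j,a}:[a,a+j-1]\subseteq[c_1,c_j]\}.
\end{equation}
We use induction on $j$, and for fixed $j$ on $c_j-c_1$. If $S$ is an interval, then \eqref{equ:rect} applies. Otherwise choose $p\notin S$ with $c_1<p<c_j$, and let $L=S\setminus\{c_1,c_j\}$. The three-term Pl\"ucker relation for flag minors (see, for example, \cite{BFZ96}) states that
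\[
\Delta_S\,\Delta_{L\cup\{p\}}=\Delta_{L\cup\{c_1,p\}}\,\Delta_{L\cup\{c_j\}}+\Delta_{L\cup\{p,c_j\}}\,\Delta_{L\cup\{c_1\}}.
\]
The three minors of size $j-1$ are $\asymp1$ by induction, so
\[
\Delta_S\asymp\Delta_{L\cup\{c_1,p\}}+\Delta_{L\cup\{p,c_j\}},
\]
and \eqref{equ:fekete} holds for both terms on the right. Let $x$ and $y$ be the least and greatest of the $j-1$ elements of $L\cup\{p\}$. A subinterval of $[c_1,c_j]$ that lies in neither $[c_1,y]$ nor $[x,c_j]$ contains $x-1$ and $y+1$, and so has more than $j$ elements. Hence the maximum in \eqref{equ:fekete} for $S$ is the larger of the maxima for the two terms. This completes the induction.
\end{proof}

For a $k$-collection $A$, let $n^k_J(A)$ be the number of members $\lambda$ with exactly $k$ rows and $[\lambda_k,\lambda_1]\subseteq J$.

\begin{proposition}\label{pro:ordersk}
Let $k\ge2$ and let $A$ be a $k$-collection of size $N$. In any $k$-decomposition \eqref{equ:dec}, we have $n^k_J(B)\ge n^k_J(A)$ for every $B\in\B$ and every interval $J\subseteq[N]$.
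\end{proposition}

\begin{proof}
By Lemma~\ref{lem:special}, $\psi_\varepsilon(s_B)\asymp\varepsilon^{n^k_J(B)}$, and likewise for $A$. All these values are positive, so $w_B\,\psi_\varepsilon(s_B)\le\psi_\varepsilon(s_A)$. Let $\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:rectangle}
Let $k\ge2$. Adjoining a rectangle $(a^k)$ to a $k$-rigid collection gives a $k$-rigid collection.
\end{corollary}

\begin{proof}
Taking $J=\{a\}$ shows that every term of a $k$-decomposition of the new product has $(a^k)$ as a member. Cancel the factor $s_{(a^k)}$.
\end{proof}

Now suppose that every member of $A$ has exactly $k$ rows. For $1\le i<k$, let $\I_i(A)$ be the multiset of intervals $[\lambda_k,\lambda_i]$ with $\lambda\in A$.

\begin{theorem}\label{thm:general}
Let $k\ge2$, and let $A$ be a collection whose members all have exactly $k$ rows. Suppose that
\begin{enumerate}
\item each of $\I_1(A),\ldots,\I_{k-1}(A)$ is laminar, and
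\item no other collection of partitions with exactly $k$ rows has the same multisets $\I_1,\ldots,\I_{k-1}$.
\end{enumerate}
Then $A$ is $k$-rigid. Condition \textup{(2)} holds whenever distinct partitions in $A$ have distinct last parts.
\end{theorem}

\begin{proof}
Let $A$ have $m$ members and size $N$, and take a $k$-decomposition \eqref{equ:dec}. Each $B\in\B$ has at most $km$ rows by Proposition~\ref{pro:removal}. It has at least $m$ members with $k$ rows, by Proposition~\ref{pro:ordersk} with $J=[N]$. So $B$ consists of exactly $m$ partitions, each with $k$ rows.

Put $\sigma_j(B)=\sum_{\lambda\in B}\lambda_j$. For $1\le i\le k$, let $\B_i$ be the set of $B\in\B$ with $\sigma_j(B)=\sigma_j(A)$ for all $j<i$, and let $B^{(i)}$ be obtained by deleting the first $i-1$ rows of each member of $B$. Repeated use of Proposition~\ref{pro:removal} gives
\begin{equation}\label{equ:layers}
s_{A^{(i)}}=\sum_{B\in\B_i}w_B\,s_{B^{(i)}}\qquad(1\le i\le k).
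\end{equation}
For $i<k$ this is a $(k-i+1)$-decomposition once like terms are collected. By Proposition~\ref{pro:ordersk}, condition (1) and Lemma~\ref{lem:matching}, for each $B\in\B_i$ there is a bijection $\I_i(A)\to\I_i(B)$ that sends every interval to a subinterval.

Let $B\in\B_k$. Since $B$ has size $N$, we have $\sigma_j(B)=\sigma_j(A)$ for all $j\le k$. For each $i<k$, the cardinalities of the intervals in $\I_i(B)$ add up to $\sigma_i(B)-\sigma_k(B)+m$, which is the same total as for $A$. No interval can therefore shrink, and $\I_i(B)=\I_i(A)$. Condition (2) gives $B=A$. The case $i=k$ of \eqref{equ:layers} now shows that $A\in\B$ and $w_A=1$.

For the last assertion, suppose all members of $A$ with last part $b$ equal $\lambda$. Then every interval of $\I_i(A)$ with left endpoint $b$ is $[b,\lambda_i]$. So the multisets $\I_i(A)$ determine both $\lambda$ and its multiplicity.
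\end{proof}

\begin{example}
For $A=\{(6,4,1),(5,3,2)\}$ we have $\I_1(A)=\{[1,6],[2,5]\}$ and $\I_2(A)=\{[1,4],[2,3]\}$. Hence $s_{641}^{\,u}\,s_{532}^{\,v}$ spans an extreme ray of $\C^3_{11u+10v}$ for all $u,v\ge1$. On the other hand, condition (2) cannot be omitted. The collection $\{(3,2,1),(2,1,1)\}$ satisfies (1), but a Pl\"ucker relation gives
\[
s_{321}\,s_{211}=s_{311}\,s_{221}+s_{331}\,s_{111}.
\]
\end{example}

\section{Open problems and concluding remarks}\label{sec:open}

\subsection{Three or more rows}
White's general problem remains open for $k\ge3$. In particular, Theorem~\ref{thm:general} says nothing about collections that have a member with fewer than $k$ rows. By Theorem~\ref{thm:white}, extremality for $k=2$ can be tested on pairs of factors, which prompts the following question.

\begin{question}
For $k\ge3$, is a $k$-collection with at least two members $k$-rigid whenever all of its two-member subcollections are?
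\end{question}

\subsection{Facets}
Theorem~\ref{thm:white} gives the minimal generating set of $\C^2_N$, but not the dual description. Evaluation at a positive log-concave sequence is a linear functional that is nonnegative on $\C^2_N$, and Section~\ref{sec:nec} compares such evaluations near the boundary of the cube.

\begin{question}
What are the facets of $\C^2_N$, and which of them arise as limits of suitably scaled evaluations at log-concave sequences?
\end{question}

\begin{thebibliography}{GMT+14}

\bibitem[And76]{And76}
G.~E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem[BFZ96]{BFZ96}
A.~Berenstein, S.~Fomin and A.~Zelevinsky, Parametrizations of canonical bases and totally positive matrices, \emph{Adv. Math.} 122 (1996), 49--149.

\bibitem[FP12]{FP12}
M.~Fekete and G.~P\'olya, \"Uber ein Problem von Laguerre, \emph{Rend. Circ. Mat. Palermo} 34 (1912), 89--120.

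\bibitem[GMT+14]{GMT14}
C.~Gaetz, K.~Meyer, K.~Y. Tam, M.~Wimberley, Z.~Yao and H.~Zhu, Extreme rays of the $(N,k)$-Schur cone, arXiv:1409.4859, 2014.

\bibitem[MW14]{MW14}
P.~R.~W. McNamara and R.~E. Ward, Equality of $P$-partition generating functions, \emph{Ann. Comb.} 18 (2014), 489--514; arXiv:1210.2412.

\bibitem[Rez78]{Rez78}
B.~Reznick, Extremal PSD forms with few terms, \emph{Duke Math. J.} 45 (1978), 363--374.

\bibitem[Rie03]{Rie03}
K.~Rietsch, Totally positive Toeplitz matrices and quantum cohomology of partial flag varieties, \emph{J. Amer. Math. Soc.} 16 (2003), 363--392.

\bibitem[Sta99]{ec2}
R.~P. Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

\bibitem[Whi09]{Whi09}
D.~E. White, The Schur cone and the cone of log concavity, arXiv:0903.2831, 2009.

\end{thebibliography}

\end{document}
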